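\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remn}{Remark on notation}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\inv}{^{-1}}
\newcommand{\mv}[1]{\xrightarrow{\ #1\ }}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[The geometric presentation of $V$]{A short proof of the geometric presentation of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy showed that Thompson's group~$V$ is presented by the associativity and commutativity operators on binary trees, subject to geometric, pentagon, hexagon and torsion relations. We prove this by one short induction, in which a single leaf is marked and removed. Neither Mac Lane's coherence theorem nor a presentation of the symmetric groups is used. We deduce Dehornoy's three other presentations of~$V$, and the same argument gives his geometric presentation of~$F$.
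\end{abstract}

\maketitle

Thompson's group~$V$ records what the laws $x(yz)=(xy)z$ and $xy=yx$ do to bracketed expressions. In~\cite{Deh}, P.\,Dehornoy turned this observation into a presentation. There is one generator for each law and each position at which the law may be applied. The relations say that independent transformations commute, up to a change of position, that commutativity is an involution, and that Mac Lane's pentagon and hexagon close up.

That these relations hold is easy, and the problem is to show that they suffice. The proof in~\cite{Deh} attaches to each labelled tree a word that sorts the labels and builds the tree. It then derives a series of identities involving block transpositions, and finally appeals to the Coxeter presentation of the symmetric groups. J.\,Cohen~\cite{Coh} showed that the result can instead be deduced from Mac Lane's coherence theorem for symmetric monoidal categories~\cite{Mac}. The work then lies in that theorem, whose classical proof first establishes coherence for associativity and then reduces to the Coxeter presentation. Other proofs of coherence analyse the critical pairs of a rewriting system~\cite{Acc}, or use the simple connectedness of a permutoassociahedron, whose $2$-faces have to be compared with Mac Lane's axioms~\cite{Kap, BIP, CuL}.

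In this paper we give a direct proof that needs none of these tools. We mark one leaf~$x$ and argue by induction on the number of leaves. The induction hypothesis and the geometric and torsion relations take care of all transformations except one, namely $t_1(t_2t_3)\to(t_1t_2)t_3$ at the root. If $x$ lies in~$t_1$, one pentagon settles this case. Next, the hexagon contains three such transformations, so it settles any one of them once the other two are settled. Using it twice covers the cases where $x$ lies in~$t_2$ or in~$t_3$. Nothing is sorted, and no derived relation is needed.

Several ingredients are borrowed. The criterion of Lemma~\ref{L:Crit} is a special case of the method of~\cite[Section~1]{Deh}. An induction driven by the pentagon is the classical way of treating associativity~\cite{Mac}, and removing one strand at a time is familiar from Artin's combing of braids~\cite{Art}. What we have not found elsewhere is the induction on a marked leaf in arbitrary position, with the above use of the hexagon.

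The paper is organized as follows. Section~1 states the result and reduces it to the existence of a function on trees. Section~2 constructs this function, which completes the proof, and treats~$F$ as a by-product. In Section~3 we deduce the three other presentations of~$V$ given in~\cite{Deh}. The groups $\mathfrak S_\bullet$ and~$B_\bullet$, which are the subject of separate results in the last two sections of~\cite{Deh}, are not considered here.

\begin{remn}
We keep the conventions of~\cite{Deh}. In particular, groups act on the right, and products are read from left to right.
\end{remn}

\section{A criterion for presenting $V$}

\subsection{Trees and moves}

For $L$ a nonempty finite set, $T_L$ is the set of finite rooted binary trees whose leaves are labelled bijectively by~$L$. We write $x$ for the one-leaf tree labelled~$x$, and $t_1t_2$ for the tree with left subtree~$t_1$ and right subtree~$t_2$. A vertex is located by its \emph{address}, a finite word in $0$ (left) and $1$ (right).

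For $t,t'$ in~$T_L$, let $[t,t']$ be the permutation of the set of infinite binary sequences that maps $\alpha\omega$ to~$\alpha'\omega$ whenever $\alpha$ and~$\alpha'$ are the addresses of the same label in~$t$ and in~$t'$. Thompson's group~$V$ consists of all these permutations, and $F$ consists of those for which $t$ and~$t'$ carry their labels in the same order~\cite{CFP}. Clearly,
\begin{equation}\label{E:Pairs}
[t,t']\,[t',t'']=[t,t''],\qquad\text{and}\qquad [t,t']=1 \text{ only if } t=t'.
\end{equation}

\begin{defi}
For $\alpha$ an address, an \emph{$A_\alpha$-move} replaces a subtree $t_1(t_2t_3)$ with address~$\alpha$ by $(t_1t_2)t_3$, and a \emph{$C_\alpha$-move} replaces a subtree $t_1t_2$ with address~$\alpha$ by~$t_2t_1$. If $\alpha$ is empty, we omit it and speak of a \emph{root} move. A \emph{path} is a finite sequence of consecutive moves, each traversed forwards or backwards. It spells a word in the letters $A_\alpha^{\pm1}$ and~$C_\alpha^{\pm1}$.
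\end{defi}

Throughout, $X$ and~$Y$ stand for $A$ or~$C$. If $t\to t'$ is an $X_\alpha$-move, then $[t,t']$ depends only on the letter~$X_\alpha$, and we denote it by~$\pi(X_\alpha)$. By~\eqref{E:Pairs}, if a path from $t$ to~$t'$ spells~$w$, then $\pi(w)=[t,t']$.

\begin{lemm}\label{L:Path}
(i) Any two trees in $T_L$ are joined by a path.

(ii) Every word is spelled by some path.
\end{lemm}

\begin{proof}
(i) Use induction on~$|L|$. Assume $|L|\ge2$ and fix $x$ in~$L$. After a $C$-move if necessary, a given tree has $x$ in its left subtree. By induction, we can change this subtree into $x$ or into a tree~$xu$, and in the second case we apply~$A\inv$. So every tree is joined to a tree of the form~$xv$, and these are joined to one another by induction.

(ii) The letter $X_\alpha^{\pm1}$ applies to every tree whose leaves all have depth at least $|\alpha|+2$, and it changes depths by at most~$1$. So a given word can be read from every complete tree of large enough depth.
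\end{proof}

Thus two words act in the same way on the trees to which both apply if and only if they have the same image in~$V$. This identifies $V$ with the geometry group of associativity and commutativity of~\cite{Deh}.

\subsection{The relations}

A \emph{translated copy} of a relation is obtained by prefixing one and the same address, possibly empty, to all its indices.

\begin{defi}
Let $G$ be the group generated by the letters $A_\alpha$ and~$C_\alpha$, subject to all translated copies of the \emph{geometric} relations
\begin{gather}
X_{0\alpha}Y_{1\beta}=Y_{1\beta}X_{0\alpha},\label{E:Perp}\\
X_{0\alpha}A=AX_{00\alpha},\qquad X_{10\alpha}A=AX_{01\alpha},\qquad X_{11\alpha}A=AX_{1\alpha},\label{E:GeoA}\\
X_{0\alpha}C=CX_{1\alpha},\qquad X_{1\alpha}C=CX_{0\alpha},\label{E:GeoC}
\end{gather}
and of the \emph{pentagon}, \emph{hexagon} and \emph{torsion} relations
\begin{equation}\label{E:PHT}
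AA=A_1AA_0,\qquad ACA=C_1AC_0,\qquad C^2=1.
\end{equation}
\end{defi}

The list in~\cite{Deh} also contains $A\inv CA\inv=C_0A\inv C_1$. Given the torsion relations, this is the inverse of the hexagon relation, so the group is the same.

The two sides of each relation are spelled by paths with the same endpoints. This is clear for the torsion relations, and for the geometric ones, which follow a subtree through a move. For the pentagon, the paths are
\begin{equation}\label{E:Pent}
\begin{aligned}
t_1(t_2(t_3t_4))&\mv{A}(t_1t_2)(t_3t_4)\mv{A}((t_1t_2)t_3)t_4,\\
t_1(t_2(t_3t_4))&\mv{A_1}t_1((t_2t_3)t_4)\mv{A}(t_1(t_2t_3))t_4\mv{A_0}((t_1t_2)t_3)t_4,
\end{aligned}
\end{equation}
and for the hexagon they are
\begin{equation}\label{E:Hexa}
\begin{aligned}
t_1(t_2t_3)&\mv{A}(t_1t_2)t_3\mv{C}t_3(t_1t_2)\mv{A}(t_3t_1)t_2,\\
t_1(t_2t_3)&\mv{C_1}t_1(t_3t_2)\mv{A}(t_1t_3)t_2\mv{C_0}(t_3t_1)t_2.
\end{aligned}
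\end{equation}
Hence $\pi$ defines a homomorphism $G\to V$, which is onto by Lemma~\ref{L:Path}(i). Our goal is the following result.

\begin{prop}[Dehornoy]\label{P:Main}
The homomorphism $\pi:G\to V$ is an isomorphism. In other words, the geometric, pentagon, hexagon and torsion relations present~$V$ on the generators $A_\alpha$ and~$C_\alpha$.
\end{prop}

As the family of relations is closed under translation, $G$ has endomorphisms $\dd_0$ and~$\dd_1$ given by $\dd_iX_\alpha=X_{i\alpha}$. Their images commute by~\eqref{E:Perp}.

\subsection{Potentials}

\begin{defi}
Let $f:T_L\to G$ be a map. An $X_\alpha$-move $t\to t'$ is \emph{good} if $f(t')=f(t)X_\alpha$ holds. The map $f$ is a \emph{potential} if all moves in~$T_L$ are good.
\end{defi}

\begin{lemm}\label{L:Crit}
If every $T_L$ admits a potential, then $\pi$ is injective.
\end{lemm}

\begin{proof}
Let $w$ be a word with $\pi(w)=1$. By Lemma~\ref{L:Path}(ii), it is spelled by a path from some tree~$t$ to some tree~$t'$. Then $[t,t']=1$, so $t'=t$. A potential gives $f(t)=f(t)\,w$, whence $w=1$ in~$G$.
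\end{proof}

We shall recognize good moves by means of the following rule.

\begin{lemm}\label{L:Rule}
Suppose that the two sides of a relation of~$G$ are spelled by paths with the same endpoints. If all the moves in this diagram except one are known to be good, then that one is good too.
\end{lemm}

\begin{proof}
Write the relation as $w_1X_\alpha w_2=w$, where $X_\alpha$ corresponds to the move $u\to u'$ in question, and let $t,t'$ be the endpoints. The good moves give $f(u)=f(t)w_1$ and $f(u')w_2=f(t')=f(t)w$. Hence $f(u')=f(t)w_1X_\alpha=f(u)X_\alpha$.
\end{proof}

\section{The geometric presentations}

\subsection{Constructing potentials}

By Lemma~\ref{L:Crit}, the next statement proves Proposition~\ref{P:Main}.

\begin{prop}\label{P:Pot}
Every $T_L$ admits a potential.
\end{prop}

\begin{proof}
We use induction on~$|L|$. For $|L|=1$ there is no move. Assume $|L|\ge2$, and choose a potential on~$T_K$ for each nonempty proper subset~$K$ of~$L$. We denote all of them by~$f$.

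Fix $x$ in~$L$. A tree in~$T_L$ has the form $tv$ or~$vt$, with $x$ a leaf of~$t$. We put
\begin{align}
f(xv)&=\dd_1f(v),\label{E:Def1}\\
f(tv)&=\dd_1f(uv)\cdot A\cdot\dd_0\bigl(f(xu)\inv f(t)\bigr)\qquad\text{for }t\ne x,\label{E:Def2}\\
f(vt)&=f(tv)\cdot C.\label{E:Def3}
\end{align}
In~\eqref{E:Def2}, $u$ is any tree on the labels of~$t$ other than~$x$. The formula describes the route $x(uv)\to(xu)v\to\dots\to tv$.

The choice of~$u$ does not matter. Indeed, an $X_\alpha$-move on~$u$ multiplies $f(uv)$ on the right by~$X_{0\alpha}$, and $f(xu)$ by~$X_{1\alpha}$. So it replaces the factor~$A$ in~\eqref{E:Def2} by $X_{10\alpha}AX_{01\alpha}\inv$, which equals~$A$ by~\eqref{E:GeoA}. By Lemma~\ref{L:Path}(i), any two choices are joined by a path.

We now check that all moves in~$T_L$ are good.

\step{Step 1: non-root moves from a tree $tv$ with $x$ in~$t$.}
An $X_\alpha$-move on~$t$ multiplies $f(t)$ on the right by~$X_\alpha$, hence \eqref{E:Def2} by~$X_{0\alpha}$, as required. An $X_\alpha$-move on~$v$ multiplies \eqref{E:Def1} on the right by~$X_{1\alpha}$. In~\eqref{E:Def2}, it replaces $A$ by $X_{11\alpha}A=AX_{1\alpha}$, and $X_{1\alpha}$ commutes with the last factor, which lies in~$\dd_0G$. So these moves are good.

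\step{Step 2: root $C$-moves and the other non-root moves.}
Root $C$-moves are good by~\eqref{E:Def3} and $C^2=1$. By~\eqref{E:GeoC}, a non-root move from~$vt$ forms a square with two root $C$-moves and a non-root move from~$tv$. So it is good by Lemma~\ref{L:Rule}.

\smallskip
Only the root $A$-moves remain. Let us call the triple $(t_1,t_2,t_3)$ good if the move $t_1(t_2t_3)\to(t_1t_2)t_3$ is good.

\step{Step 3: the triples $(x,u,v)$.}
Taking $t=xu$ in~\eqref{E:Def2} gives $f((xu)v)=\dd_1f(uv)\cdot A=f(x(uv))\cdot A$. So these triples are good.

\step{Step 4: the triples $(t,v,v')$ with $x$ in~$t$ and $t\neq x$.}
By the relation $X_{0\alpha}A=AX_{00\alpha}$ and Lemma~\ref{L:Rule}, a move on~$t$ does not affect whether the triple is good. So we may assume $t=xu$. Consider the pentagon~\eqref{E:Pent} starting from $x(u(vv'))$. Its root moves correspond to the triples
\[
(x,u,vv'),\qquad(xu,v,v'),\qquad(x,uv,v').
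\]
The first and third are good by Step~3, and the two non-root moves are good by Step~1. Hence the second triple is good.

\step{Step 5: the other triples.}
The three $C$-moves in the hexagon~\eqref{E:Hexa} are good. Therefore, if two of the triples
\[
(t_1,t_2,t_3),\qquad(t_3,t_1,t_2),\qquad(t_1,t_3,t_2)
\]
are good, so is the remaining one. Take $x$ in~$t_1$. The first and third triples are good by Steps 3 and~4, hence so is the second. Thus every triple with $x$ in its middle term is good. Now take $x$ in~$t_3$. The second and third triples are good by what precedes, hence so is the first. Thus every triple with $x$ in its last term is good.
\end{proof}

\subsection{The case of $F$}

Leaving out commutativity gives the companion result of~\cite{Deh}.

\begin{prop}
The group $F$ is presented on the generators~$A_\alpha$ by the translated copies of \eqref{E:Perp} and~\eqref{E:GeoA} with $X=Y=A$, and of the pentagon relation.
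\end{prop}

\begin{proof}
Let $G$ now be the group so presented. Allow only $A_\alpha$-moves, let $L$ be totally ordered, and keep in~$T_L$ only the trees whose labels increase from left to right. In Lemma~\ref{L:Path} and in Proposition~\ref{P:Pot}, take for $x$ the least label. Then $x$ always lies in the left subtree, and in the first term of every triple. So the $C$-move in Lemma~\ref{L:Path}(i), formula~\eqref{E:Def3}, and Steps 2 and~5 are not needed, and the rest is unchanged.
\end{proof}

\section{Changing the family of generators}

The other presentations of~$V$ in~\cite{Deh} follow from Proposition~\ref{P:Main} by changes of generators. From now on we identify $G$ with~$V$.

\subsection{Semi-commutation}

Put $S_\alpha=C_\alpha A_\alpha\inv C_{\alpha1}\inv$. This element replaces a subtree $t_1(t_2t_3)$ with address~$\alpha$ by $t_2(t_1t_3)$, so it is an involution. We obtain at once:

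\begin{coro}
The relations of~$G$, the definitions of the~$S_\alpha$, and the relations $S_\alpha^2=1$ present~$V$ on the generators $A_\alpha$, $C_\alpha$ and~$S_\alpha$.
\end{coro}

\subsection{Generators on the right branch}

For $i\ge1$, let $a_i$, $c_i$, $s_i$ be the elements $A_\alpha$, $C_\alpha$, $S_\alpha$ with $\alpha=1^{i-1}$. Thus we have
\begin{equation}\label{E:Defs}
s_i=c_ia_i\inv c_{i+1}\inv.
\end{equation}

\begin{prop}\label{P:ac}
The group $V$ is presented on the generators $a_i,c_i$ by $c_i^2=1$ and the following relations, in which $s_i$ abbreviates~\eqref{E:Defs}, $y$ is $a$ or~$c$, and $j\ge i+2$:
\begin{gather}
a_iy_{j-1}=y_ja_i,\qquad s_iy_j=y_js_i,\label{E:ac1}\\
a_{i+1}a_ic_i^{\pm1}a_{i+1}=a_i^2c_i^{\pm1},\label{E:ac2}\\
a_ic_ic_{i+1}a_i=c_{i+1}c_i,\label{E:ac3}\\
c_{i+1}c_ia_i\inv c_{i+1}=c_ia_i\inv c_ia_i\inv.\label{E:ac4}
\end{gather}
\end{prop}

\begin{proof}
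Let $H$ be the group so presented. Shifting indices by~$1$ defines an endomorphism~$\dd_1$ of~$H$. In~$H$, put $A=a_1$, $C=c_1$, and $\dd_0g=C\cdot\dd_1g\cdot C$. Define $\dd_\alpha$ for all addresses by $\dd_{\alpha\beta}=\dd_\alpha\circ\dd_\beta$, and put $X_\alpha=\dd_\alpha X$. All these formulas are also true in~$G$.

Say that $h$ \emph{carries} $\alpha$ to~$\beta$ if $\dd_\alpha g\cdot h=h\cdot\dd_\beta g$ holds for every~$g$. In that case $h$ carries $\alpha\gamma$ to~$\beta\gamma$, and $\dd_1h$ carries $1\alpha$ to~$1\beta$. By definition $C$ exchanges $0$ and~$1$, which gives~\eqref{E:GeoC}. Given the torsion relations, the relations with $i=1$ can be restated as follows.
\begin{itemize}
\item The first family in~\eqref{E:ac1} says that $A$ carries $11$ to~$1$.
\item The second says that $CA\inv C_1$ carries $11$ to~$11$, that is, $A$ carries $10$ to~$01$.
\item Relation~\eqref{E:ac2} is the pentagon relation.
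\item Relation~\eqref{E:ac3} says $A=C_1CA\inv C_1C$, that is, $s_1^2=1$.
\item Relation~\eqref{E:ac4}, multiplied on the left by~$C$ and inverted, is the hexagon relation.
\end{itemize}
All these statements are true in~$G$. So there is a homomorphism $H\to G$ sending $a_i$ and~$c_i$ to the elements with the same names, and it commutes with $\dd_1$ and~$\dd_0$. It has an inverse as soon as the elements $X_\alpha$ of~$H$ satisfy the relations of~$G$. Translated copies follow by applying the maps~$\dd_\gamma$, so it only remains to prove in~$H$ that $\dd_0H$ commutes with~$\dd_1H$, and that $A$ carries $0$ to~$00$.

The pentagon and hexagon relations give $A_0=A\inv A_1\inv AA$ and $C_0=A\inv C_1ACA$. Following the address~$1$ through these products, we find respectively
\[
1\to11\to111\to11\to1\qquad\text{and}\qquad1\to11\to10\to01\to11\to1.
\]
So $\dd_0a_1$ and $\dd_0c_1$ carry $1$ to~$1$. If $\dd_0h$ carries $1$ to~$1$, then $\dd_{10}h$ carries $11$ to~$11$, and $\dd_0(\dd_1h)=A\inv\cdot\dd_{10}h\cdot A$ carries $1$ to~$1$. By induction, all $\dd_0a_i$ and $\dd_0c_i$ commute with~$\dd_1H$, hence so does~$\dd_0H$. In particular $C_1$ carries $0$ to~$0$. Finally, following the address~$0$ through $A=C_1CA\inv C_1C$ gives $0\to0\to1\to11\to10\to00$.
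\end{proof}

\begin{coro}
The group $V$ is presented on the generators $a_i,c_i,s_i$ by~\eqref{E:Defs}, $c_i^2=s_i^2=1$, the relations~\eqref{E:ac1} with $y=a,c,s$, and
\begin{gather}
s_is_{i+1}a_i=a_{i+1}s_i,\qquad s_{i+1}s_ia_{i+1}=a_is_i,\label{E:acs1}\\
s_iy_{i+1}s_i=y_{i+1}s_iy_{i+1}\quad\text{for }y=s,c.\label{E:acs2}
\end{gather}
\end{coro}

\begin{proof}
On a tree $t_1(t_2(\cdots(t_{n-1}t_n)\cdots))$ and for $i\le n-2$, the element $a_i$ merges the factors $t_i$ and~$t_{i+1}$, and $s_i$ exchanges them, while $c_{n-1}$ exchanges the last two factors. This shows that the relations hold in~$V$. It now suffices to derive \eqref{E:ac2}--\eqref{E:ac4} from them. As seen above, $s_i^2=1$ is~\eqref{E:ac3}. Substituting~\eqref{E:Defs} in~\eqref{E:acs2} with $y=c$ gives~\eqref{E:ac4}. Substituting it in the first relation of~\eqref{E:acs1}, and using $c_{i+2}a_i=a_ic_{i+1}$, gives $c_ia_i\inv a_{i+1}\inv a_i=a_{i+1}c_ia_i\inv$, which is~\eqref{E:ac2}.
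\end{proof}

In~\cite{Deh}, formula~\eqref{E:Defs} appears as the definition of~$s_i$. It has to be counted among the relations of the last presentation, since otherwise $c_1$ would occur only in $c_1^2=1$.

\begin{thebibliography}{9}

\bibitem{Acc} M. Acclavio, \emph{A constructive proof of coherence for symmetric monoidal categories using rewriting}, arXiv:1606.01722.

\bibitem{Art} E. Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48} (1947) 101--126.

\bibitem{BIP} Dj. Barali\'c, J. Ivanovi\'c \& Z. Petri\'c, \emph{A simple permutoassociahedron}, arXiv:1708.02482.

\bibitem{CFP} J.W. Cannon, W.J. Floyd \& W.R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996) 215--256.

\bibitem{Coh} J.A. Cohen, \emph{Coherent presentations of structure monoids and the Higman--Thompson groups}, arXiv:0802.3511.

\bibitem{CuL} P.-L. Curien \& G. Laplante-Anfossi, \emph{Topological proofs of categorical coherence}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{65} (2024); arXiv:2302.07391.

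\bibitem{Deh} P. Dehornoy, \emph{Geometric presentations for Thompson's groups}, J. Pure Appl. Algebra \textbf{203} (2005) 1--44; arXiv:math/0407096.

\bibitem{Kap} M.M. Kapranov, \emph{The permutoassociahedron, Mac Lane's coherence theorem and asymptotic zones for the KZ equation}, J. Pure Appl. Algebra \textbf{85} (1993) 119--142.

\bibitem{Mac} S. Mac Lane, \emph{Natural associativity and commutativity}, Rice Univ. Studies \textbf{49} (1963) 28--46.

\end{thebibliography}

\end{document}
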